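\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}

\title{Approximate Hierarchical Clustering for Every Cost Function\\ via Small Set Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasgupta's generalized objective for hierarchical clustering charges every edge its weight times $f(k)$, where $k$ is the size of the smallest cluster containing the edge. Charikar and Chatziafratis proved that recursive sparsest cut approximates it within $O(c_f\sqrt{\log n})$, where $c_f$ is bounded only when $f$ grows like a polynomial. For general $f$, the best ratio in the literature is $O(\log n)$.

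We remove the condition on $f$ and break the logarithmic bound. In randomized polynomial time we compute one tree that is an $O(\log^{3/4}n)$-approximation for all nondecreasing $f$ simultaneously. The same tree is an $O(1)$-approximation whenever $f(x^2)=O(f(x))$, which covers Dasgupta's example $f(x)=\ln(1+x)$, and it keeps the $O(c_f\sqrt{\log n})$ guarantee. The constant-factor result alone is deterministic. The proof reduces hierarchical clustering to a weighted small set expansion problem with only a constant loss. We then solve that problem in two ways, by a semidefinite relaxation and by a nonlinear diffusion. Whether $O(\sqrt{\log n})$ is possible for every $f$ remains open.
\end{abstract}

\section{Introduction}

A hierarchical clustering (HC) describes a data set at all resolutions at once. The input is a graph $G=(V,E,w)$ on $n$ vertices whose positive edge weights measure similarity. The output is a rooted tree $T$ with leaf set $V$, and the leaves below a node form a \emph{cluster}. For an edge $e$, let $n_e(T)$ be the size of the smallest cluster containing both endpoints. Dasgupta~\cite{Das} proposed to minimize $\sum_e w_en_e(T)$ and, more generally,
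\begin{equation}\label{eq:cost}
\cost_f(T)=\sum_{e\in E}w_e\,f(n_e(T)).
\end{equation}
Throughout, $f$ is nondecreasing and $f(0)=0$. This includes the strictly increasing functions considered by Dasgupta.

The function $f$ says which resolutions matter. A logarithm gives equal importance to every doubling of the cluster size. The function $\min(x,k)$ ignores the arrangement of clusters larger than $k$, and a step function enforces one size limit exactly. A user seldom knows the right $f$ in advance. We therefore want a guarantee that holds for every $f$, preferably from a tree computed without seeing $f$.

\subsection{Related Work}

Dasgupta~\cite{Das} analyzed the recursive sparsest cut algorithm (RSC). Charikar and Chatziafratis~\cite{CC} improved his analysis by a logarithmic factor. With an $\alpha_n$-approximation for sparsest cut, they obtain the ratio $O(\alpha_n)$ for linear $f$ and $O(c_f\alpha_n)$ in general, where
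\[
c_f=\max_{r\le n}\frac{f(r)}{f(r/2)-f(r/4)} .
\]
One can take $\alpha_n=O(\sqrt{\log n})$ by Arora, Rao and Vazirani~\cite{ARV}. The parameter $c_f$ is of order $\log n$ for a logarithm, exponential in $n$ for an exponential, and arbitrarily large when $f$ has a nearly flat stretch. Roy and Pokutta~\cite{RP} give an $O(\log n)$ guarantee for~\eqref{eq:cost} by rounding a linear program. Cohen-Addad, Kanade, Mallmann-Trenn and Mathieu~\cite{CKMM} prove the ratio $\frac{27}{4}\alpha_n$ for linear $f$, and Tsukuba and Ando~\cite{TA} extend the analysis of RSC to other families of objectives. For linear $f$ no constant ratio is possible under the Small Set Expansion Hypothesis~\cite{CC,RP}.

A step function turns~\eqref{eq:cost} into the problem of cutting a graph into pieces of size at most $t$. Lee~\cite{Lee} approximates this within $O(\log t)$, using the tree decompositions of R\"acke~\cite{Rac}. If the pieces may exceed the limit by a constant factor, Krauthgamer, Naor and Schwartz~\cite{KNS} achieve $O(\sqrt{\log n\log(n/t)})$. Bansal et al.~\cite{BFK} achieve the same ratio for finding one small set. For $t=\sqrt n$, say, all these bounds are logarithmic. Spectral methods~\cite{ABS,KL,OT} lose a square root of the conductance, and so do not by themselves give an approximation ratio.

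\subsection{Our results and structure of the paper}

\begin{theorem}\label{thm:main}
There are absolute constants $C,c$ and a randomized polynomial-time algorithm that, given only $G$, outputs a binary tree $T$. With probability at least $1-1/n$, the following hold for every nondecreasing $f$ with $f(0)=0$ and every tree $T^*$.
\begin{enumerate}
\item[(a)] $\cost_f(T)\le C\sum_e w_e\,f(n_e(T^*))\log^{3/4}n_e(T^*)$. In particular, $T$ is an $O(\log^{3/4}n)$-approximation for every $f$.
\item[(b)] $\cost_f(T)\le C\sum_e w_e\,f(n_e(T^*)^c)$. In particular, if $f(x^2)\le Kf(x)$ for all $x\ge2$, then $T$ is a $K^{O(1)}$-approximation.
\item[(c)] $\cost_f(T)$ is at most $4$ times the cost of the RSC tree, so $T$ is an $O(c_f\sqrt{\log n})$-approximation.
\end{enumerate}
A tree satisfying (b) can be computed in deterministic polynomial time.
\end{theorem}

The table compares the ratios. The last column is attained by a single tree.
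\begin{center}
\begin{tabular}{l|c|c|c}
$f$ & \cite{CC} & \cite{RP} & Theorem~\ref{thm:main}\\ \hline
$\ln^a(1+x)$, fixed $a>0$ & $O(\log^{3/2}n)$ & $O(\log n)$ & $O(1)$\\
$x^p$, fixed $p>0$ & $O(\sqrt{\log n})$ & $O(\log n)$ & $O(\sqrt{\log n})$\\
arbitrary & unbounded & $O(\log n)$ & $O(\log^{3/4}n)$
\end{tabular}
\end{center}
We do not improve the ratio for linear $f$, and we do not reach $O(\sqrt{\log n})$ for all $f$.

Like~\cite{CC}, we view a tree as one partition for each size limit $t$. Their analysis pays for level $t$ with neighboring levels of the optimum, and $c_f$ is the exchange rate. For part (a) we compete with the optimum at exactly the same level, so $f$ disappears from the analysis.

Section~\ref{sec:reduction} reduces this task to finding one small set with a small boundary. Section~\ref{sec:sdp} finds such a set with ratio $O(\log^{3/4}n)$ and size violation $4/3$. Section~\ref{sec:diffusion} finds one with constant ratio and polynomial size violation. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} discusses the remaining gap. Conventions and cited tools are in Appendix~\ref{sec:prelim}, and one deferred proof is in Appendix~\ref{sec:omitted}.

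\section{From Small Sets to Hierarchies}\label{sec:reduction}

\subsection{Treating the levels separately}

The \emph{weight} of a partition is the total weight of the edges between its parts. For $t\ge1$, let $\sep_G(t)$ be the least weight of a partition whose parts have size at most $t$. For any family of disjoint vertex sets $U$, restricting an optimal partition gives
\begin{equation}\label{eq:restrict}
\sum_U\sep_{G[U]}(t)\le\sep_G(t).
\end{equation}
Let $\cut_T(t)$ be the total weight of the edges with $n_e(T)>t$, and put $g(t)=f(t+1)-f(t)\ge0$. Writing $f(n_e)=\sum_{t<n_e}g(t)$ gives the level decomposition of~\cite{CC}:
\begin{equation}\label{eq:levels}
\cost_f(T)=\sum_{t=0}^{n-1}g(t)\,\cut_T(t).
\end{equation}
For $t\ge1$, the maximal clusters of size at most $t$ form a partition of weight $\cut_T(t)$. Hence $\cut_T(t)\ge\sep_G(t)$. Also $\cut_T(0)=w(E)$ for every tree.

Unrelated partitions can be merged into a tree by the doubling method of incremental clustering (see~\cite{LNRW}).

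\begin{lemma}\label{lem:merge}
Consider a list of partitions of $V$ that includes $\{V\}$ and the partition into singletons. Let $c(t)$ be the least weight of a listed partition with parts of size at most $t$. In polynomial time we can build a binary tree $T$ with $\cut_T(t)\le4c(t)$ for all $1\le t\le n$.
\end{lemma}

\begin{proof}
Let $J$ consist of $-\infty$ and the integers $j$ such that $2^{j-1}<c(t)\le2^j$ for some $t$. For $j\in J$, let $t_j$ be the least $t$ with $c(t)\le2^j$, where $2^{-\infty}=0$. Let $\Pi_j$ be a partition attaining $c(t_j)$. Let $R_j$ be the common refinement of all $\Pi_i$ with $i\in J$ and $i\le j$. Its parts have size at most $t_j$, and its weight is at most $2^{j+1}$.

The partitions $R_j$ are nested, so some binary tree $T$ has all their parts among its clusters. If $2^{j-1}<c(t)\le2^j$, then $t_j\le t$, and so $\cut_T(t)\le2^{j+1}\le4c(t)$. If $c(t)=0$, use $j=-\infty$.
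\end{proof}

\subsection{From one set to a partition}

Write $\delta(X)=w(X,V\setminus X)$.

\begin{definition}
A \emph{$(\beta,\sigma)$-oracle} receives a graph, an integer $s\ge1$, and vertex weights $\mu\ge0$ that are not all zero. It returns a set $X$ with $|X|\le\sigma(s)$, $\mu(X)>0$ and
\[
\frac{\delta(X)}{\mu(X)}\le\beta\cdot\min\Big\{\frac{\delta(S)}{\mu(S)}:\ |S|\le s,\ \mu(S)>0\Big\}.
\]
\end{definition}

The next lemma uses a multiplicative-weights cover, as in~\cite{BFK}, and rounds it in random order, as in~\cite{KT}.

\begin{lemma}\label{lem:cover}
With polynomially many calls to a $(\beta,\sigma)$-oracle, we can deterministically find a partition with parts of size at most $\sigma(t)$ and weight at most $8\beta\,\sep_G(t)$.
\end{lemma}

\begin{proof}
Let $R=\lceil\log n\rceil\ge1$. We choose sets $X_1,X_2,\dots$ until every vertex has been covered $R$ times. In round $i$, a vertex covered $k<R$ times so far has weight $\mu_i=2^{-k}$, and the other vertices have weight zero. Let $X_i$ be the oracle's answer for $\mu_i$ and $s=t$. There are at most $nR$ rounds.

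Put $Z_i=\mu_i(V)$. The boundaries of the parts of an optimal partition sum to $2\,\sep_G(t)$, so
\[
\delta(X_i)\le2\beta\,\sep_G(t)\,\mu_i(X_i)/Z_i .
\]
Since $Z_{i+1}\le Z_i-\mu_i(X_i)/2$, every round but the last has $\mu_i(X_i)/Z_i\le2\ln(Z_i/Z_{i+1})$. The positive values of $Z_i$ lie in $[2^{-R},n]$. Thus $\sum_i\mu_i(X_i)/Z_i\le2\ln(n2^R)+1\le4R$, and $\sum_i\delta(X_i)\le8\beta R\,\sep_G(t)$.

Order the sets at random and assign each vertex to the first set containing it. An edge is cut exactly when the first set that meets it contains only one endpoint. At least $R$ sets meet each edge, so the expected weight is at most $\sum_i\delta(X_i)/R$. The conditional probabilities are explicit, so the method of conditional expectations finds an order that is this good.
\end{proof}

\subsection{Removing the size violation}

Suppose a piece is slightly too large. Greedily shaving it can lose a logarithmic factor, since each halving of the excess may cost as much as the previous one. We avoid this loss as follows. Whenever the greedy process gets stuck, the shaved set must be close to the optimal one. A minimum cut then resets the cost, in the manner of flow improvement~\cite{AL}.

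\begin{lemma}\label{lem:exact}
Let $t<n\le4t/3$. With polynomially many calls to a $(\beta,4s/3)$-oracle on induced subgraphs, we can find a partition with parts of size at most $t$ and weight $O(\beta)\,\sep_G(t)$.
\end{lemma}

\begin{proof}
If $\sep_G(t)=0$, return the connected components. Otherwise guess $\Lambda$ with $\sep_G(t)\le\Lambda\le2\,\sep_G(t)$. Put $m=n-t\le n/4$.

Some union $S$ of optimal parts has $m\le|S|\le n/2$. Indeed, if a part has size at least $m$, take the smaller of that part and its complement. Otherwise add parts until the size first reaches $m$. We have $\delta(S)\le\Lambda$. Guess $s=|S|$.

We maintain a set $X$ and a number $\Delta\le s$ with
\begin{equation}\label{eq:inv}
\delta(X)\le2\Lambda,\qquad|X\triangle S|\le\Delta,\qquad|X|\le t .
\end{equation}
Initially $X=\emptyset$ and $\Delta=s$. A round starts with $Y=X$ and repeats the following while $|Y|<m$. Call the oracle on $G[V\setminus Y]$ with unit weights and size bound $\lfloor\Delta\rfloor$. This bound is at least $|S\setminus Y|\ge1$. If the returned set $A$ has boundary at most $16\beta\Lambda|A|/\Delta$ in that graph, add $A$ to $Y$. Otherwise declare the round stuck.

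\emph{Suppose $|Y|$ reaches $m$.} Output $X$, the added sets, and $V\setminus Y$. Each added set has size at most $4\Delta/3\le2n/3\le t$, and $|V\setminus Y|\le t$. The added sets other than the last have total size at most $s-|X|\le\Delta$. The weight of the partition is therefore at most
\[
2\Lambda+(16\beta\Lambda/\Delta)(7\Delta/3)=O(\beta\Lambda).
\]

\emph{Suppose the round gets stuck.} The set $S\setminus Y$ has boundary at most $\Lambda$ in $G[V\setminus Y]$, so the oracle's guarantee forces $|S\setminus Y|<\Delta/16$. Since $|Y|<m\le|S|$, we also have $|Y\setminus S|<|S\setminus Y|$. Hence $|Y\triangle S|<\Delta/8$. By one minimum cut, find a set $X'$ minimizing
\[
\delta(X')+(8\Lambda/\Delta)\,|X'\triangle Y| .
\]
The candidate $S$ shows that the minimum is at most $2\Lambda$. So $\delta(X')\le2\Lambda$ and $|X'\triangle Y|\le\Delta/4$. It follows that $|X'\triangle S|\le\Delta/2$ and $|X'|\le3s/2\le3n/4\le t$. Thus~\eqref{eq:inv} holds for $X'$ and $\Delta/2$, and we start a new round.

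Once $\Delta<1$ we have $X=S$, and the round succeeds immediately. We return the best feasible partition over all guesses.
\end{proof}

\subsection{Normalizing the oracle's input}\label{sec:normalize}

Let $S$ be an optimal set for the oracle's problem, and assume $s\le n$. If $\delta(S)=0$, then some connected component is optimal. Otherwise guess $\delta(S)$ and $\mu(S)$ within a factor of $2$, and rescale $w$ and $\mu$ so that
\begin{equation}\label{eq:normal}
|S|\le s,\qquad\tfrac12\le\mu(S)\le1,\qquad\tfrac12\le\delta(S)\le1 .
\end{equation}
To obtain a $(2\beta,\sigma)$-oracle, it suffices to find, under~\eqref{eq:normal}, a set $X$ with $|X|\le\sigma(s)$, $\mu(X)>0$ and $\delta(X)\le\beta\mu(X)$. The next two sections assume~\eqref{eq:normal}.

\section{An $O(\log^{3/4}n)$ Oracle using SDP}\label{sec:sdp}

We shrink the graph in two stages. A heat kernel finds a set of size $O(e^Ls)$ at ratio $O(\log n/\sqrt L)$. An orthogonal separator then removes the factor $e^L$ at ratio $O(\sqrt{L\log n})$. To balance the two, we fix
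\[
L=\sqrt{\ln(2n)},\qquad\lambda=16L,\qquad\kappa_0=128\lambda^2,\qquad\kappa_1=\kappa_0\Big(1+\frac{\ln(3n)}{L}\Big),\qquad B=20\sqrt{\kappa_1}.
\]
Note that $B=O(\log^{3/4}n)$.

\subsection{Writing the SDP}

Put $\nu(u)=\mu(u)+1/s$. We use a variant of the relaxation of~\cite{BFK}. It has a vector $x_u$ for each vertex, and we write $a_u=\|x_u\|^2$. Squared distances must satisfy the triangle inequality on $\{x_u\}\cup\{0\}$, and
\begin{gather*}
\sum_v\langle x_u,x_v\rangle\le s\,a_u,\qquad\sum_v\nu(v)\langle x_u,x_v\rangle\le2a_u\qquad(u\in V),\\
\sum_u\mu(u)a_u\ge\tfrac12,\qquad\sum_u\nu(u)a_u\le2,\qquad\sum_{uv\in E}w_{uv}\|x_u-x_v\|^2\le1 .
\end{gather*}
The indicator of $S$ is feasible. The triangle inequalities involving $0$ give $0\le\langle x_u,x_v\rangle\le\min(a_u,a_v)$. In particular $|a_u-a_v|\le\|x_u-x_v\|^2$.

We normalize the nonzero vectors as in~\cite{CMM}. Let $\hat x_u$ be the vector-valued function $r\mapsto x_u\mathbf 1[a_u<r]$ on $(0,\infty)$, with measure $dr/r^2$. Then
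\[
\langle\hat x_u,\hat x_v\rangle=\frac{\langle x_u,x_v\rangle}{\max(a_u,a_v)}\ge0 .
\]
The $\hat x_u$ are unit vectors. Their squared distances, including those to $0$, satisfy the triangle inequality, because they do so for each fixed $r$. Put
\[
\rho(u,v)=\tfrac12\|\hat x_u-\hat x_v\|^2=1-\langle\hat x_u,\hat x_v\rangle .
\]
The constraints imply
\begin{equation}\label{eq:unit}
\sum_v\langle\hat x_u,\hat x_v\rangle\le s,\qquad\sum_v\nu(v)\langle\hat x_u,\hat x_v\rangle\le2,\qquad\rho(u,v)\le\frac{\|x_u-x_v\|^2}{\max(a_u,a_v)} .
\end{equation}
Give each edge between nonzero vectors the positive length $\ell_{uv}=\rho(u,v)+1/(2s\,w(E))$.

\subsection{Spreading out the fractional cost}

The fractional cost may be concentrated on a few vertices, and the heat kernel might select exactly those. We first pass to a subset on which this cannot happen.

\begin{claim}\label{cl:prune}
We can find a nonempty set $W$ of vertices with nonzero vectors, and numbers $b(u)\ge\sum_{v\in W}w_{uv}\ell_{uv}$ for $u\in W$, such that every $X\subseteq W$ satisfies
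\begin{equation}\label{eq:prune}
\nu(X)+b(X)+\out(X)/B\le15\mu(X)+\inn(X)/B .
\end{equation}
Here $\inn(X)=w(X,W\setminus X)$ and $\out(X)=w(X,V\setminus W)$.
\end{claim}

\begin{proof}
For $r\ge0$, let $U_r=\{u:a_u>r\}$ and $b_r(u)=\sum_{v\in U_r}w_{uv}\ell_{uv}$. Integrating over $r$ gives
\[
\int\mu(U_r)\,dr\ge\tfrac12,\qquad\int\nu(U_r)\,dr\le2,\qquad\int\delta(U_r)\,dr\le1 .
\]
Moreover $b_r(U_r)\le2\sum_{e\subseteq U_r}w_e\rho(e)+\nu(U_r)$, since a nonempty set has $\nu$-measure at least $1/s$. By the last inequality in~\eqref{eq:unit}, $\int b_r(U_r)\,dr\le4$. Hence some nonempty $U=U_r$ satisfies $\nu(U)+\delta(U)+b(U)\le14\mu(U)$, where $b=b_r$.

By a minimum cut, find $W\subseteq U$ maximizing
\[
\Psi(W)=15\mu(W)-\nu(W)-b(W)-\delta(W)/B .
\]
Since $\Psi(U)\ge\mu(U)>0$, the set $W$ is nonempty. For $X\subseteq W$ we have $\delta(W)-\delta(W\setminus X)=\out(X)-\inn(X)$. So the inequality $\Psi(W)\ge\Psi(W\setminus X)$ is exactly~\eqref{eq:prune}.
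\end{proof}

\subsection{Localizing with the heat kernel}

The following lemma is a functional form of the structure theorem of~\cite{ARV}. We use it only in the analysis, and prove it in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:gauss}
There are vectors $y_u$, in a Hilbert space containing the $\hat x_u$, such that $\|y_u-\hat x_u\|\le\frac14$ and $\|y_u-y_v\|\le\lambda\rho(u,v)$ for all $u,v$.
\end{lemma}

We now apply the return-probability argument of~\cite{ABS,KL,OT}, with conductances $w_e/\ell_e$ in place of $w_e$. Lemma~\ref{lem:gauss} shows that the SDP solution still has low energy after this reweighting.

\begin{claim}\label{cl:heat}
We can find a nonempty $A\subseteq W$ with $|A|\le11e^Ls$, $\ b(A)\le15\mu(A)$, $\ \delta(A)\le30B\mu(A)$ and $\mu(A)>0$.
\end{claim}

\begin{proof}
Norms of functions on $W$, scalar or vector-valued, are taken with respect to $\nu$. Let $\mathcal L$ be the self-adjoint operator with quadratic form
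\[
\En(h)=\sum_{uv\subseteq W}\frac{w_{uv}}{\ell_{uv}}\,\|h(u)-h(v)\|^2 .
\]
Let $p_\tau(u,v)$ be the kernel of $e^{-\tau\mathcal L}$ with respect to $\nu$. It is nonnegative and positive semidefinite, and $\sum_v\nu(v)p_\tau(u,v)=1$.

\emph{Step 1: a vertex with large return density.} Taking $X=W$ in~\eqref{eq:prune} gives $b(W)\le15\nu(W)$. By Lemma~\ref{lem:gauss},
\[
\En(y)\le\lambda^2\sum_{e\subseteq W}w_e\ell_e\le\lambda^2b(W)/2\le8\lambda^2\nu(W).
\]
Let $\Pi$ project onto the eigenvalues of $\mathcal L$ that are at most $\kappa_0$. Then $\|(I-\Pi)y\|^2\le\En(y)/\kappa_0\le\nu(W)/16$. Also $\|y-\hat x\|^2\le\nu(W)/16$. Therefore $\|(I-\Pi)\hat x\|^2\le\nu(W)/4$, and $\|\Pi\hat x\|^2\ge\frac34\nu(W)$.

Set $\tau=L/\kappa_0$. The inner products $\langle\hat x_u,\hat x_v\rangle$ are nonnegative, so~\eqref{eq:unit} gives
\[
\tfrac34e^{-L}\nu(W)\le\langle\hat x,e^{-\tau\mathcal L}\hat x\rangle
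=\sum_{u,v\in W}\nu(u)\nu(v)\,p_\tau(u,v)\,\langle\hat x_u,\hat x_v\rangle
\le2\nu(W)\max_{u,v}p_\tau(u,v).
\]
A positive semidefinite kernel attains its maximum on the diagonal. So some vertex $o$ has $p_\tau(o,o)\ge\frac38e^{-L}$.

\emph{Step 2: a function with small support.} Let $h_0=p_{\tau/2}(o,\cdot)$. Then $\|h_0\|_1=1$ and $\|h_0\|^2=p_\tau(o,o)$. The function $\varphi(\tau)=\ln p_\tau(o,o)$ is convex, being the logarithm of a nonnegative combination of exponentials. It satisfies $\varphi(0)=\ln(1/\nu(o))\le\ln n$. Hence
\[
\frac{\En(h_0)}{\|h_0\|^2}=-\varphi'(\tau)\le\frac{\varphi(0)-\varphi(\tau)}{\tau}\le\frac{\ln(3n)+L}{\tau}=\kappa_1 .
\]
Put $\theta=\|h_0\|^2/4$. The truncation $(h_0-\theta)_+$ has no more energy than $h_0$. Its squared norm is at least $\|h_0\|^2-2\theta=\|h_0\|^2/2$, and its support has $\nu$-measure at most $1/\theta\le11e^L$. Rescale it to a function $h$ with $\|h\|=1$. Then $\En(h)\le2\kappa_1$.

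\emph{Step 3: a level set.} Let $A_r=\{u\in W:h(u)^2>r\}$, so that $\int\nu(A_r)\,dr=1$. Put
\[
\Gamma=\int\inn(A_r)\,dr=\sum_{uv\subseteq W}w_{uv}\,|h(u)^2-h(v)^2| .
\]
Integrating~\eqref{eq:prune} over the sets $A_r$ gives $\sum_ub(u)h(u)^2\le15+\Gamma/B$. By Cauchy--Schwarz,
\[
\Gamma^2\le\En(h)\sum_{uv\subseteq W}w_{uv}\ell_{uv}\big(h(u)+h(v)\big)^2
\le4\kappa_1\Big(15+\frac\Gamma B\Big)=\frac{B^2}{100}\Big(15+\frac\Gamma B\Big).
\]
This forces $\Gamma\le B/2$. So some nonempty level set $A$ has $\inn(A)\le B\nu(A)/2$. Substituting into~\eqref{eq:prune},
\[
\nu(A)/2+b(A)+\out(A)/B\le15\mu(A).
\]
Thus $\mu(A)>0$, $b(A)\le15\mu(A)$, and both $\inn(A)$ and $\out(A)$ are at most $15B\mu(A)$. Finally, $|A|\le s\,\nu(A)\le11e^Ls$. The algorithm tries every vertex $o$ and every level set.
\end{proof}

\subsection{Reaching the right size}

\begin{theorem}\label{thm:sdp}
There is a randomized polynomial-time $(O(\log^{3/4}n),\,4s/3)$-oracle.
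\end{theorem}

\begin{proof}
Take $A$ from Claim~\ref{cl:heat}. Sample an orthogonal separator $Z\subseteq A$ for the vectors $\hat x_u$, with parameter $M=120e^L$ (Theorem~\ref{thm:cmm}). Let $\alpha$ be its probability scale. Its distortion is $D=O(\sqrt{L\log n})=O(\log^{3/4}n)$.

Fix $u\in A$. By~\eqref{eq:unit}, at most $8s/7$ vertices $v$ have $\rho(u,v)<1/8$. Given that $u\in Z$, the expected number of the remaining vertices in $Z$ is at most $|A|/M$. If $|Z|>4s/3$, there are more than $4s/21$ of them. By Markov's inequality, this has conditional probability at most $21|A|/(4sM)\le1/2$. Consequently
\[
\Ex\big[\mu(Z)\mathbf 1[|Z|\le4s/3]\big]\ge\alpha\mu(A)/2 .
\]
An edge leaving $A$ is cut by $Z$ with probability $\alpha$. An edge $e$ inside $A$ is cut with probability at most $2\alpha D\rho(e)$. So
\[
\Ex\,\delta(Z)\le\alpha\big(\delta(A)+Db(A)\big)\le\alpha(30B+15D)\mu(A).
\]
Let $\beta=120B+60D$. The random variable $\mu(Z)\mathbf 1[|Z|\le4s/3]-\delta(Z)/\beta$ is at most $\mu(A)$ and has mean at least $\alpha\mu(A)/4$. It is therefore positive with probability at least $\alpha/4\ge1/\mathrm{poly}(n)$. When it is positive, $|Z|\le4s/3$ and $\delta(Z)<\beta\mu(Z)$. Independent repetition makes the failure probability exponentially small, and Section~\ref{sec:normalize} completes the proof.
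\end{proof}

\section{A Constant-Factor Oracle using Diffusion}\label{sec:diffusion}

Ordinary heat flow along an edge is proportional to the difference of the two densities, which leads to the square root in Cheeger's inequality. Here we send a flow proportional to the \emph{larger} density, however small the difference is. This is a discrete version of the limit $p\to1$ of Trudinger's doubly nonlinear equation. We analyze it through level sets, in the tradition of Lov\'asz and Simonovits~\cite{LS}. If no level set has a small boundary, the mass disperses quickly. The hidden set $S$ prevents this, as a square-root potential will show.

\subsection{The process}

Assume~\eqref{eq:normal} and $s\ge2$. In this section put
\[
q=32s,\qquad\nu(u)=\mu(u)+1/q,\qquad\theta=q^{-13}.
\]
Cap all edge weights at $17q^{13}$. Then add a sink vertex, joined to every vertex of $V$ by an edge of weight $1/s$. Let $w'$ denote the new weights, and let $\delta'(X)$ be the new boundary of $X\subseteq V$. Call a nonempty set $A\subseteq V$ \emph{good} if $\delta'(A)\le16\nu(A)$ and $\nu(A)\le q^{13}$.

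No capped edge leaves a good set. A good set therefore satisfies $\delta(A)+|A|/s\le16\mu(A)+|A|/(2s)$, which gives
\begin{equation}\label{eq:good}
\mu(A)>0,\qquad\delta(A)\le16\mu(A),\qquad|A|\le q\,\nu(A)\le q^{14}\le s^{84}.
\end{equation}

Let $H=\mathrm{poly}(n)$ be a positive integer bounding the total $w'$-weight. Set
\[
P=4H^2q^3,\qquad\zeta=\frac1{100Hq^3},\qquad\eta=\frac{\zeta^4}{Pq},\qquad N=\Big\lceil\frac{\ln q}{\eta}\Big\rceil=\mathrm{poly}(n).
\]
The state is a density $z$, which is always zero at the sink. Vertex $u$ holds mass $\nu(u)z_u$. We start with a unit mass at one vertex. In each of $N$ steps, every edge $uv$ with $z_u>z_v$ carries mass $\eta w'_{uv}z_u$ from $u$ to $v$. Mass that reaches the sink disappears.

Since $\eta Hq\le1$, densities stay nonnegative. The total mass is at most $1$, so $z\le q$. If $m_u$ is the change of mass at $u$ in one step, then $\sum_u|m_u|\le2\eta Hq$, and hence
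\begin{equation}\label{eq:second}
\sum_um_u^2/\nu(u)\le\eta^2P .
\end{equation}
The algorithm tries every starting vertex. At every step it examines all level sets $\{z>r\}$ with $r\ge\theta$. Each of them has $\nu$-measure at most $1/\theta=q^{13}$.

\subsection{Analysis of the diffusion}

Let $Q=\sum_u\nu(u)z_u^2$, and let $Q_i$ be its value after $i$ steps.

\begin{claim}\label{cl:decay}
If a run meets no good level set, then $Q_N<q^{-12}$.
\end{claim}

\begin{proof}
Orient each edge $uv$ so that $z_u\ge z_v$. By~\eqref{eq:second},
\[
Q_{i+1}-Q_i\le-2\eta\sum_{uv}w'_{uv}z_u(z_u-z_v)+\eta^2P\le-\eta\sum_{uv}w'_{uv}(z_u^2-z_v^2)+\eta^2P .
\]
The last sum equals $\int_0^\infty\delta'(\{z^2>r\})\,dr$. By assumption it is at least
\[
16\int_{\theta^2}^\infty\nu(\{z^2>r\})\,dr=16\Big(Q_i-\sum_u\nu(u)\min(z_u^2,\theta^2)\Big)\ge16(Q_i-\theta).
\]
Since $\eta P\le\theta$, we get $Q_{i+1}-2\theta\le(1-16\eta)(Q_i-2\theta)$. As $Q_0\le q$, this gives $Q_N\le q^{-15}+2q^{-13}<q^{-12}$.
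\end{proof}

\begin{claim}\label{cl:survive}
For some starting vertex, $Q_N\ge q^{-12}$.
\end{claim}

\begin{proof}
We have $\delta'(S)\le2\le4\nu(S)$ and $\nu(S)\le2$. Let $S'$ minimize $\delta'/\nu$ among the nonempty subsets of $S$. For $X\subseteq S'$, comparing $S'$ with $S'\setminus X$ gives
\begin{equation}\label{eq:trim}
w'(X,\overline{S'})-w'(X,S'\setminus X)=\delta'(S')-\delta'(S'\setminus X)\le4\nu(X),
\end{equation}
where the complement $\overline{S'}$ includes the sink. Start at any vertex of $S'$, and track
\[
R=\sum_{u\in S'}\nu(u)\psi_u,\qquad\psi_u=\sqrt{z_u+\zeta^2}.
\]
Initially $R_0\ge q^{-1/2}$. By Taylor's theorem and~\eqref{eq:second},
\[
R_{i+1}-R_i\ge\sum_{u\in S'}\frac{m_u}{2\psi_u}-\eta^2P\zeta^{-3}\ge\sum_{u\in S'}\frac{m_u}{2\psi_u}-\eta\zeta .
\]
We bound the sum edge by edge. An edge from $u\in S'$ to $\overline{S'}$ contributes at least $-\eta w'_{uv}\psi_u/2$. An edge inside $S'$ with $z_u>z_v$ contributes
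\[
\eta w'_{uv}(\psi_u^2-\zeta^2)\Big(\frac1{2\psi_v}-\frac1{2\psi_u}\Big)\ge\frac{\eta w'_{uv}}2\,(\psi_u-\psi_v-\zeta).
\]
Integrating~\eqref{eq:trim} over the level sets of $\psi$ in $S'$ gives
\[
\sum_{u\in S',\,v\notin S'}w'_{uv}\psi_u-\sum_{uv\subseteq S'}w'_{uv}|\psi_u-\psi_v|\le4R_i .
\]
So the gain inside $S'$ compensates for the loss across its boundary, up to a multiple of $R_i$:
\[
R_{i+1}\ge(1-2\eta)R_i-2\eta H\zeta .
\]
Our choice of $\eta$ ensures $(1-2\eta)^N\ge0.9q^{-2}$. Hence $R_N\ge0.9q^{-5/2}-H\zeta$. Since $\psi_u\le\sqrt{z_u}+\zeta$, the final density satisfies
\[
\sum_{u\in S'}\nu(u)\sqrt{z_u}\ge0.9q^{-5/2}-3H\zeta\ge\tfrac12q^{-5/2}.
\]
By H\"older's inequality, the left side is at most $\nu(S')^{3/4}Q_N^{1/4}$. As $\nu(S')\le2$, we conclude that $Q_N\ge q^{-10}/128\ge q^{-12}$.
\end{proof}

\begin{theorem}\label{thm:diffusion}
There is a deterministic polynomial-time $(32,\,s^{84})$-oracle.
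\end{theorem}

\begin{proof}
For $s=1$, try all singletons. For $s\ge2$, Claims~\ref{cl:decay} and~\ref{cl:survive} show that some run meets a good set. Now apply~\eqref{eq:good} and Section~\ref{sec:normalize}. Each step applies a linear map with rational coefficients of polynomial size, so all numbers keep polynomial bit length.
\end{proof}

We have made no attempt to optimize the exponent.

\section{Approximation for the Generalized Cost Function}\label{sec:main}

\begin{theorem}\label{thm:level}
For every $t\ge2$ we can compute in polynomial time:
\begin{enumerate}
\item[(i)] deterministically, a partition with parts of size at most $t^{84}$ and weight $O(1)\,\sep_G(t)$;
\item[(ii)] with high probability, a partition with parts of size at most $t$ and weight $O(\log^{3/4}t)\,\sep_G(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:cover} with Theorem~\ref{thm:diffusion}. Inside each resulting part, the oracle of Theorem~\ref{thm:sdp} has ratio $O(\log^{3/4}t)$. Apply Lemma~\ref{lem:cover} with this oracle to obtain parts of size at most $4t/3$. Then apply Lemma~\ref{lem:exact} to each part that is still larger than $t$. By~\eqref{eq:restrict}, each of these two stages adds weight $O(\log^{3/4}t)\,\sep_G(t)$.
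\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=84$. Apply Lemma~\ref{lem:merge} to the following list:
\begin{itemize}
\item the two trivial partitions;
\item both partitions of Theorem~\ref{thm:level}, for every $2\le t<n$;
\item for every $t$, the partition into maximal clusters of size at most $t$ in the RSC tree.
\end{itemize}
There are polynomially many oracle calls. By repetition, all of them succeed with probability at least $1-1/n$. The resulting tree $T$ does not depend on $f$.

For $2\le t<n$, Theorem~\ref{thm:level}(ii) gives $\cut_T(t)\le C\log^{3/4}t\cdot\cut_{T^*}(t)$. For $t\le1$ both cuts equal $w(E)$. An edge contributes to $\cut_{T^*}(t)$ exactly when $t<n_e(T^*)$, and $\log n_e(T^*)\ge1$. So~\eqref{eq:levels} gives (a).

For (b), put $r=\lfloor t^{1/c}\rfloor$. We claim that $\cut_T(t)\le C\,\cut_{T^*}(r)$. If $r\le1$, this holds because $\cut_{T^*}(r)=w(E)$. If $r\ge2$, it follows from Theorem~\ref{thm:level}(i), since $r^c\le t$. An edge contributes to $\cut_{T^*}(r)$ exactly when $t<n_e(T^*)^c$. Hence
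\[
\cost_f(T)\le C\sum_ew_e\sum_{t<n_e(T^*)^c}g(t)=C\sum_ew_e\,f(n_e(T^*)^c).
\]
If $f(x^2)\le Kf(x)$ for $x\ge2$, then $f(x^c)\le f(x^{128})\le K^7f(x)$. This argument uses only the deterministic partitions.

Finally, $\cut_T(t)$ is at most $4$ times the corresponding cut of the RSC tree at every level. So~\eqref{eq:levels} and the analysis of RSC in~\cite{CC} give (c).
\end{proof}

\section{Conclusion and Further Research}\label{sec:conclusion}

One efficiently computable tree approximates every objective~\eqref{eq:cost} within $O(\log^{3/4}n)$, and the polylogarithmic ones within a constant. The natural next goal is $O(\sqrt{\log n})$ for every $f$. We have neither proved nor refuted it.

Our reduction does identify what is needed. For the step function $f(x)=\mathbf 1[x>t]$ the optimal cost is exactly $\sep_G(t)$, because every partition extends to a tree. Conversely, Lemma~\ref{lem:merge} turns a $\beta$-approximation for all the values $\sep_G(t)$ into a $4\beta$-approximation for all $f$. The two problems are thus equivalent up to a factor of $4$. By Lemmas~\ref{lem:cover} and~\ref{lem:exact}, an $(O(\sqrt{\log n}),4s/3)$-oracle would settle both. Reaching the goal would also remove the factor $\sqrt{\log k}$ from the bicriteria bound of~\cite{KNS} for $k$-balanced partitioning, since parts of size at most $n/k$ can be packed into $k$ groups of size at most $2n/k$.

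It would also be interesting to know exactly which functions admit a constant ratio. Polylogarithmic functions do, and the linear function does not under the Small Set Expansion Hypothesis~\cite{CC}. We do not know the answer for $f(x)=e^{\sqrt{\ln(1+x)}}-1$.

\begin{thebibliography}{99}\small
\bibitem{AL} R. Andersen and K. Lang. An algorithm for improving graph partitions. SODA 2008.
\bibitem{ABS} S. Arora, B. Barak and D. Steurer. Subexponential algorithms for unique games and related problems. FOCS 2010.
\bibitem{ARV} S. Arora, S. Rao and U. Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J. ACM} 56(2), 2009.
\bibitem{BFK} N. Bansal, U. Feige, R. Krauthgamer, K. Makarychev, V. Nagarajan, J. Naor and R. Schwartz. Min-max graph partitioning and small set expansion. FOCS 2011. arXiv:1110.4319.
\bibitem{CC} M. Charikar and V. Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. SODA 2017. arXiv:1609.09548.
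\bibitem{CMM} E. Chlamt\'a\v{c}, K. Makarychev and Y. Makarychev. How to play unique games using embeddings. FOCS 2006.
\bibitem{CKMM} V. Cohen-Addad, V. Kanade, F. Mallmann-Trenn and C. Mathieu. Hierarchical clustering: objective functions and algorithms. arXiv:1704.02147.
\bibitem{Das} S. Dasgupta. A cost function for similarity-based hierarchical clustering. STOC 2016.
\bibitem{JL} W. Johnson and J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26, 1984.
\bibitem{KT} J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships. \emph{J. ACM} 49(5), 2002.
\bibitem{KNS} R. Krauthgamer, J. Naor and R. Schwartz. Partitioning graphs into balanced components. SODA 2009.
\bibitem{KL} T. C. Kwok and L. C. Lau. Finding small sparse cuts by random walk. APPROX-RANDOM 2012.
\bibitem{Lee} E. Lee. Partitioning a graph into small pieces with applications to path transversal. SODA 2017.
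\bibitem{LNRW} G. Lin, C. Nagarajan, R. Rajaraman and D. Williamson. A general approach for incremental approximation and hierarchical clustering. \emph{SIAM J. Comput.} 39(8), 2010.
\bibitem{LS} L. Lov\'asz and M. Simonovits. The mixing rate of Markov chains, an isoperimetric inequality, and computing the volume. FOCS 1990.
\bibitem{OT} S. Oveis Gharan and L. Trevisan. Approximating the expansion profile and almost optimal local graph clustering. FOCS 2012.
\bibitem{Rac} H. R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. STOC 2008.
\bibitem{RP} A. Roy and S. Pokutta. Hierarchical clustering via spreading metrics. arXiv:1610.09269.
\bibitem{TA} R. Tsukuba and K. Ando. Characterizing admissible objective functions for hierarchical clustering. arXiv:2604.23628.
\end{thebibliography}

\appendix
\section{Preliminaries}\label{sec:prelim}

\textsc{Conventions.} Weights are rational numbers written in binary, $n\ge2$, and $\log$ has base $2$. To \emph{guess} a quantity is to try polynomially many values and keep the best valid output. A positive sum of input weights lies within a polynomial factor of its largest term, so it can be guessed within a factor of $2$. As is customary, we treat SDP solutions and eigendecompositions as exact. They can be computed to exponentially small error in polynomial time.

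\medskip\noindent\textsc{Level sets.} For $h\ge0$ we repeatedly use
\[
\sum_u\nu(u)h(u)=\int_0^\infty\nu(\{h>r\})\,dr,\qquad
\sum_{uv}w_{uv}|h(u)-h(v)|=\int_0^\infty w(\{h>r\},\{h\le r\})\,dr .
\]

\medskip\noindent\textsc{Orthogonal separators.} We use the following case of a theorem of Chlamt\'a\v{c}, Makarychev and Makarychev~\cite{CMM}; see also~\cite[Section~2]{BFK}.

\begin{theorem}\label{thm:cmm}
Let $\{\hat x_u\}$ be at most $n$ unit vectors whose squared distances, together with those to $0$, satisfy the triangle inequality. Let $2\le M\le\mathrm{poly}(n)$. There are $\alpha\ge1/\mathrm{poly}(n)$ and $D=O(\sqrt{\log n\log M})$ such that one can sample in polynomial time a set $Z$ with these properties:
\begin{enumerate}
\item $\Pr[u\in Z]=\alpha$ for every $u$;
\item $\Pr[u\in Z\text{ and }v\in Z]\le\alpha/M$ whenever $\|\hat x_u-\hat x_v\|^2\ge1/4$;
\item $\Pr[Z\text{ contains exactly one of }u,v]\le\alpha D\|\hat x_u-\hat x_v\|^2$ for all $u,v$.
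\end{enumerate}
\end{theorem}

\noindent\textsc{Gaussian Poincar\'e inequality.} If $\xi$ is a standard Gaussian vector and $F$ is Lipschitz, then $\mathrm{Var}\,F(\xi)\le\Ex\|\nabla F(\xi)\|^2$.

\section{Omitted Proofs}\label{sec:omitted}

The argument below applies McShane's extension formula to a Gaussian projection. This device comes from the Lipschitz extension theorem of Johnson and Lindenstrauss~\cite{JL}.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $\xi$ be a standard Gaussian vector in the span of the $\hat x_u$. Identify $\hat x_u$ with the random variable $\langle\xi,\hat x_u\rangle$. This is an isometric embedding into the space of square-integrable random variables. Define
\[
F_u=\max_v\big(\langle\xi,\hat x_v\rangle-\lambda\rho(u,v)\big),\qquad y_u=F_u-\Ex F_u .
\]
Since $\rho$ satisfies the triangle inequality, $|F_u-F_v|\le\lambda\rho(u,v)$ for every $\xi$. Hence $\|y_u-y_v\|^2=\mathrm{Var}(F_u-F_v)\le\lambda^2\rho(u,v)^2$.

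Next, $y_u-\hat x_u$ is the centered version of
\[
J_u=\max_v\Big(\langle\xi,\hat x_v-\hat x_u\rangle-\frac\lambda2\|\hat x_v-\hat x_u\|^2\Big).
\]
This function of $\xi$ is piecewise linear. Almost everywhere its gradient is $\hat x_{v^*}-\hat x_u$, where $v^*$ is a maximizer. The choice $v=u$ shows that the maximum is nonnegative. Therefore $\|\hat x_{v^*}-\hat x_u\|\le2\gamma/\lambda$, where $\gamma$ is the largest absolute projection of $\xi$ on the unit directions of the nonzero vectors $\hat x_v-\hat x_u$ (and $\gamma=0$ if there are none).

There are fewer than $n$ such directions, so $\Ex e^{\gamma^2/4}\le\sqrt2\,n$. Jensen's inequality gives $\Ex\gamma^2\le4\ln(2n)$. By the Poincar\'e inequality,
\[
\|y_u-\hat x_u\|^2=\mathrm{Var}\,J_u\le\frac{16\ln(2n)}{\lambda^2}=\frac1{16}.\qedhere
\]
\end{proof}

\end{document}
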